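# Coalgebraic Bisimilarity Minimization by Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs and Wißmann showed that behavioural equivalence on a finite coalgebra for any set functor can be computed with $O(m\log n+n)$ evaluations of the functor on morphisms, where $n$ counts states and $m$ counts transitions. Their proof rests on a special data structure for splitting a block without visiting its unchanged states, and on two theorems of Trnková about set functors.

We prove the theorem, under the same hypotheses, without either ingredient. If at most $d$ states of a block may have changed, we inspect $2d$ of its states. The unchanged states then fill at least half of this sample, so the sample alone decides the split. A block is just a list with a counter, and correctness follows from one invariant and the functor laws. The algorithm makes at most $n+2m\lfloor\log_2 n\rfloor$ evaluations and meets the original time bound.

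## 1 Introduction

Finite models of computation often have many states that behave alike, and merging them is a standard first step in verification. Partition refinement algorithms for this task have been designed for

- deterministic automata [10, 6],
- transition systems [11],
- Markov chains [15].

All of these systems are coalgebras for a functor on sets, which makes it possible to minimize them with a single algorithm [8, 17]. The most general quasilinear result is due to Jacobs and Wißmann [7]. Their algorithm needs only two operations on its input: `sig`, which evaluates the successor structure of a state modulo a partition, and `pred`, which lists predecessors. Their main theorem [7, Thms. 4.5 and 4.9, Prop. 4.8] says:

> Behavioural equivalence can be computed with $O(m\log n+n)$ calls to `sig`, in time proportional to the time spent in `sig` and `pred`, plus $O(m\log n+n)$.

The logarithm comes from Hopcroft's halving argument, which takes a few lines. The effort in the proof lies in two other places.

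The first is the splitting of a block. Its states are either *dirty*, meaning that a successor has been renumbered, or *clean*, and the split must take time proportional to the number of dirty states. The clean states are represented by a proxy, which has to be matched against the dirty states and weighted correctly. They must also be renumbered if their class is not the largest. This leads to a refinable partition structure with an in-place multiway split.

The second is the fact that a signature depends only on the successors of a state. It is derived from Trnková's theorem on intersections [13], in three cases, one of which replaces the functor by its Trnková hull [14].

We remove both. A split now reads a prefix of a list, groups it by signature, and moves out every group except a largest one. Clean states receive no special treatment, and the rest of the list is never read. The fact about successors follows by changing a partition at one state at a time. We retain the interface of [7], the halving argument, and the propagation of changes to predecessors. The proof is self-contained and is given in full in Appendix A.

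**Outline.**

- **Section 2** explains the idea on examples.
- **Section 3** defines behavioural equivalence and collects three facts about signatures.
- **Section 4** gives the algorithm, its correctness and complexity, and a comparison with earlier work.
- **Section 5** discusses instances.
- **Section 6** concludes.

## 2 Minimization by Majority in a Nutshell

### 2.1 Refinement by signatures

Number the blocks of a partition of the states. The *signature* of a state is its transition data with each successor replaced by its block number. In a transition system, for example, it is the set of numbers of the blocks reachable in one step. To minimize a system, start with a single block and keep splitting blocks by signature until nothing changes.

When a block splits, let a largest part keep the old number. Any state that gets a new number then lands in a block of at most half the size, so this happens to it at most $\log_2 n$ times. Each time, we *touch* its predecessors, since only their signatures can be affected. There are at most $m\log_2 n$ touches in total.

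### 2.2 The obstacle: splitting a block without reading it

Suppose that a block has received $d$ touches since it was created or last split. Its untouched states still share one signature. We can afford $O(d)$ steps to split it, however large it is. Looking at the touched states alone is not enough: some of them may still belong with the untouched ones, and the untouched ones may or may not form the largest part.

### 2.3 The key: a sample of twice the size

Keep the block as a list, and move each touched state to the front. Then all states after the first $d$ share one signature. Take the first $2d$ states as a *sample*.

> **Either the sample is the whole block, or at least half of it has the signature of all the states outside it.**

In both cases it is correct to group the sample by signature, leave a largest group in place, and move the other groups to new blocks. Ties are resolved in favour of the last state of the sample. Here are the two cases, with the sample in brackets:

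| $d$ | signatures along the list | outcome |
|---|---|---|
| 2 | $[\,\beta\ \alpha\ \alpha\ \alpha\,]\ \alpha\ \alpha\ \alpha\ \alpha$ | the $\beta$-state moves |
| 3 | $[\,\beta\ \beta\ \beta\ \alpha\ \alpha\,]$ | the $\alpha$-states move |

The algorithm does not need to know which case it is in. For a complete run, consider the transition system $x_1\to x_2\to\dots\to x_6$:

| list of block 0 | $d$ | signatures in the sample | moved | touched |
|---|---|---|---|---|
| $[x_1\,x_2\,x_3\,x_4\,x_5\,x_6]$ | 6 | $\{0\}$ five times, $\emptyset$ | $x_6$ to block 1 | $x_5$ |
| $[x_5\,x_1]\,x_2\,x_3\,x_4$ | 1 | $\{1\},\{0\}$ | $x_5$ to block 2 | $x_4$ |
| $[x_4\,x_1]\,x_2\,x_3$ | 1 | $\{2\},\{0\}$ | $x_4$ to block 3 | $x_3$ |
| $[x_3\,x_1]\,x_2$ | 1 | $\{3\},\{0\}$ | $x_3$ to block 4 | $x_2$ |
| $[x_2\,x_1]$ | 1 | $\{4\},\{0\}$ | $x_2$ to block 5 | $x_1$ |
| $[x_1]$ | 1 | $\{5\}$ | none | none |

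## 3 Coalgebras and Signatures, Formally

Fix a functor $F\colon\mathsf{Set}\to\mathsf{Set}$, and write $F[f]$ for its action on a map $f$.

**Definition 3.1.** A *coalgebra* is a set $C$ with a map $c\colon C\to FC$. A *homomorphism* $h\colon(C,c)\to(D,e)$ is a map with $F[h]\circ c=e\circ h$. Two states are *behaviourally equivalent* if some homomorphism maps them to the same state.

**Definition 3.2** ([7]). Let $i_y\colon C\setminus\{y\}\to C$ be the inclusion. If $c(x)$ lies outside the image of $F[i_y]$, then $y$ is a *successor* of $x$, and $x$ is a *predecessor* of $y$.

From now on, $(C,c)$ is a finite nonempty coalgebra. For any map $p\colon C\to\mathbb N$, put
$$s_p := F[p]\circ c\ \colon\ C\to F\mathbb N .$$
We call $s_p(x)$ the *signature* of $x$ under $p$. The next lemma contains everything we need to know about functors. Its first part is the statement of [7, Lemma 4.4], and the other two are standard.

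**Lemma 3.3.** *Let $p,q\colon C\to\mathbb N$.*

1. *If $p$ and $q$ agree on all successors of $x$, then $s_p(x)=s_q(x)$.*
2. *If $p$ is constant on the fibres of a homomorphism $h\colon(C,c)\to(D,e)$, then so is $s_p$.*
3. *If $s_p$ is constant on the fibres of $p$, then $p$ is a homomorphism into some coalgebra on $\mathbb N$.*

## 4 Partition Refinement by Majority

### 4.1 Representing the Input

We use the interface and unit-cost model of [7]. A *partition* is an array $p\colon C\to\mathbb N$ whose image is an initial segment of $\mathbb N$. Its *blocks* are its nonempty fibres.

**Definition 4.1.** An *implementation* of $(C,c)$ consists of a number $n$ with $C=\{0,\dots,n-1\}$ and two procedures:

1. $\mathsf{sig}(x,p)$ returns a binary string such that, for every partition $p$ and all states $x,y$,
$$\mathsf{sig}(x,p)=\mathsf{sig}(y,p)\iff s_p(x)=s_p(y).$$
2. $\mathsf{pred}(y)$ returns a list of states that includes every predecessor of $y$.

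The number of transitions is $m:=\sum_{y\in C}|\mathsf{pred}(y)|$.

As in [7], a call to `sig` takes at least the time needed to write its result. Equal results can be collected within a constant factor of that time by the usual bucket method [1, 3].

**Lemma 4.2.** *Given a reusable array of $a$ empty buckets, $z$ strings of total length $\ell$ over $\{0,\dots,a-1\}$ can be divided into groups of equal strings in time $O(z+\ell)$.*

For binary strings we take $a=2$. If lengths are instead measured in words of $O(\log n)$ bits, we cut each word into $O(1)$ digits and take $a=O(n)$.

### 4.2 The Algorithm

Besides $p$, we store for each block number $b$ a doubly linked list $L[b]$ of its states and a counter $d[b]$. The list node of a state is found by indexing an array. A stack holds the numbers $b$ with $d[b]>0$. It is popped in line 2, and pushed in line 11 when a counter becomes 1.

**Algorithm 1.** Partition refinement by majority.

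```
 1  p := (x ↦ 0);  L[0] := list of all states;  d[0] := n
 2  while there is a block b with d[b] > 0 do
 3      Z := the first 2·d[b] states of L[b], or all of them if there are fewer
 4      d[b] := 0
 5      divide Z into groups according to sig(–, p)
 6      K := a largest group, if possible the one containing the last state of Z
 7      for every group G ≠ K do
 8          b' := the least unused block number;  d[b'] := 0
 9          move G from L[b] to a new list L[b'];  p[y] := b' for all y ∈ G
10      for every state y just moved and every x in pred(y) do
11          move x to the front of L[p[x]];  d[p[x]] += 1          ▷ touch x
12  return p
```

The group $K$ stays behind, so no block becomes empty and $p$ is always a partition. A state may be touched repeatedly, and a counter may exceed the length of its list.

The *tail* of block $b$ is the set of states of $L[b]$ after the first $d[b]$ positions. The only invariant concerns tails.

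**Lemma 4.3.** *Whenever line 2 is reached, $s_p$ is constant on the tail of each block. An iteration that starts from $p$ splits the chosen block exactly into its classes of equal $s_p$-value.*

By Lemma 3.3, such splits never separate equivalent states. When all counters are zero, every tail is a whole block, and no further split is needed.

**Theorem 4.4.** *For every set functor and every implementation of a finite coalgebra, the partition $p$ returned by Algorithm 1 satisfies $p(x)=p(y)$ if and only if $x$ and $y$ are behaviourally equivalent.*

### 4.3 Complexity Analysis

The analysis, which includes termination, does not depend on the invariant. Hopcroft's argument bounds the number of touches.

**Lemma 4.5.** *Each state is moved to a new block at most $\lfloor\log_2 n\rfloor$ times. Hence there are at most $m\lfloor\log_2 n\rfloor$ touches.*

Each touch pays for two places in a sample, and the samples account for all remaining work.

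**Theorem 4.6.** *Algorithm 1 terminates after at most $n+2m\lfloor\log_2 n\rfloor$ calls to* `sig`*. If $T$ is the total time spent in* `sig` *and* `pred`*, then its running time is $O(T+m\log n+n)$.*

Theorems 4.4 and 4.6 together give the main theorem of [7]. They also give its usual form, obtained by substituting the cost of a call.

**Corollary 4.7.** *If* `sig` *takes time at most $f$,* `pred` *returns a reference in constant time, and $m\ge n\ge 2$, then behavioural equivalence is computable in time $O(f\,m\log n)$.*

The working memory is $O(n)$ words, plus the signatures of the current sample.

### 4.4 Comparison to Earlier Algorithms and Proofs

**The proof of Jacobs and Wißmann.** The following table lists what has been replaced.

| Task | In [7] | Here |
|---|---|---|
| Signatures depend only on successors | Trnková's intersection theorem and hull, in three cases | Change one value at a time |
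| Record a possible change | Clean and dirty regions of a permutation array | Move to front and count |
| Find the largest class | Match a clean proxy against the dirty states and add the clean count | Take a largest group of the sample |
| Perform the split | In-place counting sort, with an extra cost argument when clean states move | Relink states of the sample |
| Count calls to `sig` | Separate counts for dirty and clean states | Sum the sample sizes |

The matching step is delicate. If no dirty state has the signature of the clean ones, the procedure Renumber′ as printed in the arXiv version of [7] still assigns the value 0 to some dirty states, and Split then leaves them with the clean states. One more case is needed to repair this. Algorithm 1 has no matching step.

Our argument also applies to the algorithm that [7] describes. Initially all states are dirty. An iteration takes a block with dirty states and evaluates `sig` on these and on one clean state, if there is any. It splits the block accordingly, treating all clean states like the evaluated one, and lets a largest part keep the number. It then marks all parts clean and marks the predecessors of moved states dirty.

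**Proposition 4.8.** *This algorithm computes behavioural equivalence with at most $2(n+m\lfloor\log_2 n\rfloor)$ calls to* `sig`*, and can be implemented in time $O(T+m\log n+n)$.*

**Work on the halving argument.** Halving is due to Hopcroft [6], and its use for multiway splits of graphs goes back at least to Cardon and Crochemore [4]. Signatures, and the reuse of the old number for a largest part, appear in the work of Blom and Orzan [2]; see also Kułakowski [9]. Sanada et al. [12] recast halving as an inequality for weighted trees and apply it to a fibrational algorithm inspired by [7]. Their development allows other weights than block size, at the price of more machinery than the present theorem requires.

**Work on splitting blocks.** Gathering marked states at one end of their block is standard [16]. Two earlier ideas are close in spirit to our sample. Valmari and Franceschinis [15] use a majority candidate to avoid sorting most of the weights in a block. Groote and Wijs [5] explore the two sides of a split in lockstep, so that the smaller side pays for both. We have not seen the rule used here, which pads the touched states with unchanged ones so that a split can ignore the rest of the block altogether.

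## 5 Instances

Since the interface is that of [7], every implementation given there can be used as it is. This covers polynomial, powerset, monoid-valued and monotone neighbourhood functors, and their composites. With the signature costs given in [7] for out-degree at most $k$, Corollary 4.7 yields time $O(k\,m\log n)$ for transition systems and $O(k^2m\log n)$ for monotone neighbourhood frames.

A touch need not change a signature. With integer weights, for instance, transitions of weights $1$ and $-1$ still cancel after both targets move to the same new block. The proof allows for this, because it assumes nothing about the states that precede the tail.

## 6 Conclusions and Future Work

Inspecting one extra state per touch removes the need for a special splitting structure in generic partition refinement. What remains is the functor laws, one invariant on lists, and the halving argument.

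The gain is in the proof, and we make no claim about practical speed. On a given input, Algorithm 1 may call `sig` more often than the algorithm of [7], because it pads its samples and counts repeated touches. It would be useful to measure this overhead and to formalize the proof, including the time bound, in a proof assistant.

## A Omitted Proofs

### Proof of Lemma 3.3

(1) Since $C$ is finite, we can turn $p$ into $q$ by changing one value at a time, always at a non-successor of $x$. So assume that $p$ and $q$ differ only at one non-successor $y$. Then $c(x)=F[i_y](u)$ for some $u$, and $p\circ i_y=q\circ i_y$. Hence
$$s_p(x)=F[p\circ i_y](u)=F[q\circ i_y](u)=s_q(x).$$

(2) Write $p=g\circ h$ for some $g\colon D\to\mathbb N$. Then $s_p=F[g]\circ F[h]\circ c=F[g]\circ e\circ h$, which is constant on the fibres of $h$.

(3) Define $e\colon\mathbb N\to F\mathbb N$ by $e(p(x)):=s_p(x)$ on the image of $p$, and by any fixed value of $s_p$ elsewhere. Then $e\circ p=F[p]\circ c$. ∎

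### Proof of Lemma 4.2

Suppose that some strings agree on their first $i$ symbols, starting with all strings and $i=0$. Those of length $i$, if any, form a group. Put the others into buckets by their next symbol, noting which buckets are used. Detach these buckets from the array and treat each in the same way with $i+1$. A string is handled once per symbol and once at its end. ∎

### Proof of Lemma 4.3

Initially the only tail is empty. Assume the invariant at the start of an iteration, with partition $p$, chosen block $B$ and counter value $d\ge1$.

*The split is exact.* If $Z=B$, this is immediate. Otherwise $|Z|=2d$, and the tail consists of the last $d$ states of $Z$ together with $B\setminus Z$. All these states have one signature $\alpha$. The group of the last state of $Z$ is therefore the $\alpha$-group, and it contains at least half of $Z$, so it is chosen as $K$. The states that stay, $K\cup(B\setminus Z)$, are exactly those of $B$ with signature $\alpha$. Every other group is a full class of $B$, because only $\alpha$ occurs outside $Z$.

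*The invariant is restored.* Let $q$ be the partition after lines 7–9. At that point $s_p$ is constant on every tail: the parts of $B$ are classes of $s_p$, and the other blocks are unchanged.

A touch of $x$ leaves $x$ outside the tail of its block and brings no state into that tail. Indeed, $x$ goes to the first position, every other position increases by at most one, and the counter increases by one.

So $s_p$ is still constant on every tail after lines 10–11, and no state in a tail was touched in this iteration. Such a state $x$ has no moved successor, so $s_q(x)=s_p(x)$ by Lemma 3.3(1). Thus $s_q$ is constant on every tail. ∎

### Proof of Theorem 4.4

On termination all counters are zero, so $s_p$ is constant on each block by Lemma 4.3. By Lemma 3.3(3), $p$ is a homomorphism. States in the same block are therefore behaviourally equivalent.

Conversely, let $h$ be any homomorphism out of $(C,c)$. Initially $p$ is constant on the fibres of $h$. If this holds at the start of an iteration, then $s_p$ is constant on those fibres too, by Lemma 3.3(2), and by Lemma 4.3 the iteration splits none of them. Hence $h(x)=h(y)$ implies $p(x)=p(y)$ throughout. ∎

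### Proof of Lemma 4.5

When $y$ moves, its new block is a group $G\ne K$. Its old block contained the disjoint sets $G$ and $K$, and $|K|\ge|G|$. So the size of the block of $y$ at least halves. This size starts at $n$, never grows, and stays positive, so $y$ moves at most $\lfloor\log_2 n\rfloor$ times. Each move of $y$ causes $|\mathsf{pred}(y)|$ touches. Summing over $y$ gives the bound. ∎

### Proof of Theorem 4.6

The first iteration samples $n$ states and clears the only counter. From then on, counters increase only through touches, by one each time. An iteration that clears a counter of value $d\ge1$ samples at most $2d$ states. By Lemma 4.5, the algorithm terminates and
$$\sum_{\text{iterations}}|Z|\ \le\ n+2m\lfloor\log_2 n\rfloor .$$
The left-hand side is the number of calls to `sig`.

Initialization takes time $O(n)$. By Lemma 4.2, grouping takes time proportional to that spent in `sig`. Apart from this and the calls to `sig` and `pred`, an iteration takes $O(|Z|)$ steps, since only states of $Z$ change block, plus $O(1)$ per touch. The total is $O(T+m\log n+n)$. ∎

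### Proof of Proposition 4.8

Let the tail of a block be its set of clean states, and let a touch mark a state dirty. A constant signature on the tail makes the split exact, and a touch removes its state from the tail and adds none. The proofs of Lemma 4.3, Theorem 4.4 and Lemma 4.5 then apply, with $K$ read as the part that keeps the number.

An iteration with $d\ge1$ dirty states calls `sig` at most $2d$ times, and these values $d$ sum to at most $n+m\lfloor\log_2 n\rfloor$.

For the time bound, store each block as a clean list and a dirty list, with their lengths, and keep a dirty flag for each state. The clean list has to be traversed only if its part is moved. In that case it is no longer than the part that stays, which consists of dirty states. So a split takes $O(d)$ steps apart from computing and grouping signatures, and the bound follows as in Theorem 4.6. ∎
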